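\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defx}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\w}{\omega}
\newcommand{\wt}{\widetilde{\omega}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tz}{\tilde z}
\newcommand{\tth}{\tilde\theta}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spin}{Spin}

\title[Spacetime Supersymmetry in Arbitrary Genus]{On the Spacetime Supersymmetry of Superstring Integrands in Arbitrary Genus}
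\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the chiral integrand of the Ramond-Neveu-Schwarz superstring in flat ten-dimensional space is spacetime supersymmetric, in every genus and for any number of massless external states. We express the integrand, at arbitrary null external momenta and fixed loop momenta, as the image of a finite-dimensional Berezin integral under the super Mumford isomorphism. It is holomorphic on every component of supermoduli space and Lorentz invariant. Its sum over spin structures satisfies the Ward identities of all sixteen supercharges, up to the differential of a form which is the Koba-Nielsen factor times a polynomial in the momenta. The part of highest degree in the momenta satisfies these identities pointwise at the regular solutions of the scattering equations.
\end{abstract}

\maketitle

\section*{Introduction}

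Since the work of F. Gliozzi, J. Scherk and D. Olive \cite{GSO}, the Ramond-Neveu-Schwarz (RNS) string has been expected to be supersymmetric in spacetime once one sums over spin structures. Nothing in the geometry of its perturbation theory makes this evident. A boson is inserted at a Neveu-Schwarz puncture of a super Riemann surface, and a fermion at a Ramond puncture. Supersymmetry must therefore relate sections of Berezinians on supermoduli spaces of different dimensions.

The physical argument is a contour deformation of the fermion vertex operator at zero momentum \cite{FMS}, \cite{Mar}. In its original form it meets spurious poles and ambiguities in higher genus \cite{AMS}. E. Witten recast it on supermoduli space, with the supercurrent as an additional Ramond puncture \cite[Section 8]{Wrev}, and A. Sen gave a version using picture changing operators \cite{Sen}. These arguments take the higher genus correlators and their factorization from conformal field theory. Explicit spin sums have been carried out in low genus, for instance with external fermions in genus one \cite{LS} and with up to five bosons in genus two \cite{DP2}, \cite{DS}. The pure spinor formalism \cite{Berk} has manifest supersymmetry, but its integrands are defined differently.

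On the mathematical side, the basic object is the super Mumford isomorphism of A. Voronov \cite{Vor}, \cite{RSV}, which was extended to punctured curves in \cite{Wmeas}, \cite{Dir} and \cite{FKP}. A measure with Ramond punctures was constructed by R. Donagi and N. Ott \cite{DO}. Very recently it has been refined to Lorentz invariant, spinor-valued measures \cite{Don1}, \cite{Ott}, \cite{CDN}, and compared with RNS correlators \cite{Don2}. In positive genus these last results concern zero external momenta, and the spacetime symmetry they establish is that of $\Spin(10)$. To our knowledge, the identities which exchange bosons and fermions have not been proved in arbitrary genus.

In this paper we prove them. Let $n\geq 1$ and $2g-2+n>0$. To massless states $v_1,\dots,v_n$, their momenta and $g$ loop momenta we attach a holomorphic top form $\mathbf A(v_1,\dots,v_n)$, locally on the moduli space of $n$-pointed curves. It is obtained by integrating out the odd moduli and summing over all $2^{2g}$ spin structures. We show that for each supersymmetry transformation $Q_\eps$ of ten-dimensional super Yang-Mills theory,
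$$
\sum_{i=1}^n \pm\,\mathbf A(v_1,\dots,Q_\eps v_i,\dots,v_n)=d\,(\E\,\Xi).
$$
Here the signs follow the Koszul rule, $\E$ is the Koba-Nielsen factor, and $\Xi$ is a holomorphic form which is \emph{polynomial} in the momenta and the states. A term of this kind cannot be avoided, since it is the ambiguity in integrating out the odd moduli. Our result concerns integrands. We do not study the convergence of the final integral over moduli, or its boundary terms.

We follow Witten in adding a Ramond puncture of zero momentum and applying the residue theorem to its position. The work lies in computing the residues to all orders in the odd moduli. We do this without passing to nodal curves. When the new puncture meets an old one, the underlying $1|1$ supercurve can be kept smooth. Voronov's construction, which uses only the divisor of a section of the Berezinian, does not involve the superconformal structure, and so it continues to apply at the collision.

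There are three sections. The first fixes notation. The integrand is constructed in Section \ref{sec2} (Theorem \ref{thm1}), and the main result (Theorem \ref{thm2}) is proved in Section \ref{sec3}, together with two consequences. Appendix \ref{appA} contains some local computations. Appendix \ref{appB} shows that the polynomiality of $\Xi$ is a real constraint.

\section{Supercurves, Spinors and Other Preliminaries}\label{sec1}

\subsection{Berezinians of Cohomology}

We work with complex analytic supermanifolds, and locally on the base. A \emph{family of supercurves} $\pi:X\to S$ is a proper submersion of relative dimension $1|1$ with connected fibers of genus $g$. Its relative Berezinian is denoted by $\w$, and $K=\Pi\w$ is a line bundle of rank $1|0$.

Each sheaf $\mathcal G$ that we use on $X$ contains a line bundle with quotient a free $\oo_S$-module of finite rank. Thus $R\pi_*\mathcal G$ is perfect and commutes with base change, and we put $B(\mathcal G)=\Ber R\pi_*\mathcal G$. This line bundle is multiplicative in short exact sequences and is inverted by $\Pi$. By Serre duality,
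$$
\lambda:=B(\w)=B(\oo)=B(K)^{-1}.
$$

Sign conventions for these functorial isomorphisms are fixed once and for all. Their compatibilities with one another, and with Fubini's theorem for Berezin integrals, hold up to signs that depend only on ranks and Euler characteristics. We call a nonzero number \emph{universal} if it depends only on $g$ and on the ordered list of types of the punctures, and we write $\doteq$ for equality up to a universal factor. In particular, a universal factor is the same for all spin structures.

\subsection{Punctures}

We refer to \cite{Wsrs} for the following facts. A punctured super Riemann surface is a supercurve with a distribution $\mathcal D$ which is generated in suitable (\emph{superconformal}) coordinates by
\begin{equation}\label{D}
D=\partial_\theta+f(z)\,\theta\,\partial_z .
\end{equation}
Here $f=z$ near a Ramond puncture and $f=1$ elsewhere. A Neveu-Schwarz (NS) puncture is a marked section $z=\theta=0$ at which $f=1$. In both cases the $i$-th puncture has a divisor $P_i=\{z=0\}$. Let $F$ and $N$ be the sums of the $P_i$ over the Ramond and the NS punctures. Over a point, $\oo_X=\oo_C\oplus\Pi J$ for a curve $C$ and a \emph{spin structure} $J$, with $J^2=\Omega_C(F)$.

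We have $\mathcal D^{-1}=\w(F)$, and there is a derivation $\delta:\oo\to\w(F)$ given by
$$
\delta\big(\varphi_0(z)+\theta\varphi_1(z)\big)=\big(\varphi_1/f+\theta\,\partial_z\varphi_0\big)[dz|d\theta].
$$
Its kernel is $\pi^{-1}\oo_S$, and it is onto away from $F$. Contour integrals of sections of $\w$ are defined by means of local primitives. The residue is the coefficient of $\theta/z$.

The sheaf of superconformal vector fields which preserve the punctures is
\begin{equation}\label{sheafA}
\A=\mathcal D^2(-N)=K^{-2}(-2F-N),
\end{equation}
where $h\,D^{\otimes2}$, for even $h$, corresponds to $hD^2+\frac12(Dh)D$. If the pointed curve $C$ is stable then $\pi_*\A=0$, and the Kodaira-Spencer map identifies the tangent bundle of supermoduli space $\M$ with $R^1\pi_*\A$. Hence $\Ber\M=B(\A)$.

\subsection{The Super Mumford Isomorphism}\label{mumford}

Let $G=\{z=0\}$ be a divisor of degree one on any family of supercurves. The line bundle $\kappa_G=\Ber\pi_*\oo_G$ has the frame $[1|\theta]$, and $[1|c\theta]=c^{-1}[1|\theta]$. If $\Ll$ has rank $1|0$, a generator of $\Ll$ along $G$ identifies $B(\Ll|_G)$ with $\kappa_G$. The choice of generator is immaterial, because multiplication by an even unit $u_0+\theta u_1$ is triangular with Berezinian $u_0/u_0=1$ (\cite{Vor}, \cite[Lemma B.1]{Dir}). So canonically
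\begin{equation}\label{twist}
B(\Ll(-G))=B(\Ll)\,\kappa_G^{-1}.
\end{equation}

Choose an even meromorphic section $\nu$ of $K$ with simple zeros and poles, and let $\kappa_\nu$ be the product of the $\kappa_G^{\pm1}$ over its divisor. Multiplication by $\nu$ and \eqref{twist} give $B(\Ll\otimes K)=B(\Ll)\kappa_\nu$ for every $\Ll$. The resulting isomorphism
$$
B(\Ll\otimes K)B(\Ll)^{-1}=B(K)B(\oo)^{-1}
$$
does not depend on $\nu$ \cite{Vor}. Indeed, take a section $\nu_1$ of $\Ll$ of the same kind whose divisor is disjoint from that of $\nu$. Use each section as the generator along the divisor of the other. The construction is then symmetric in $(K,\nu)$ and $(\Ll,\nu_1)$, so it can be carried out with $\nu_1$ alone.

Taking $\Ll=K^{-1},K^{-2}$ and using \eqref{sheafA}, we get
\begin{equation}\label{mum}
B(\A)=B(\oo)^3B(K)^{-2}\prod_{i\ \mathrm{Ramond}}\kappa_{P_i}^{-2}\prod_{i\ \mathrm{NS}}\kappa_{P_i}^{-1}.
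\end{equation}
Choose superconformal coordinates at the punctures and trivialize each $\kappa_{P_i}$ by $[1|\theta]$. Then \eqref{mum} becomes the \emph{super Mumford isomorphism}
$$
\mu:\lambda^5\xrightarrow{\ \sim\ }\Ber\M .
$$
It does not depend on the order of the punctures, since a permutation of blocks of rank $1|1$ has Berezinian one. It does not depend on the coordinates at a Ramond puncture, where $\theta|_{P_i}$ is unique up to sign and translation (\cite{Wper}, \cite[Lemma A.1]{Dir}). If at an NS puncture $\theta|_{P_i}$ is replaced by $\theta/c$, then $\mu$ is divided by $c$.

Suppose that forgetting an NS puncture leaves a stable curve, with moduli space $\M'$ and corresponding objects $\A'$ and $\mu'$. Let the puncture lie at $z|\theta=w|\tau$ in a superconformal chart with $f=1$, and give it the coordinates $z-w-\theta\tau\,|\,\theta-\tau$. The cohomology sequence of $0\to\A\to\A'\to\A'|_{P_i}\to0$ is the tangent sequence of $\M\to\M'$. The vector fields with $h=1$ and $h=\theta-\tau$ have the values $\partial_z$ and $\pm\frac12D$ at the puncture. Therefore
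\begin{equation}\label{forget}
\mu\doteq\mu'\cdot[dw|d\tau].
\end{equation}

\subsection{Massless States}

Write complexified spacetime as $V=W\oplus W^*$ with $W=\C^5$. The components of $a\in V$ are $a'\in W$ and $a''\in W^*$, and the metric is $(a,b)=\langle a'',b'\rangle+\langle b'',a'\rangle$. The spinors are the polynomials in an odd $W$-valued variable $\psi$, with Clifford multiplication
$$
\gamma(a)=\langle a'',\psi\rangle+a'\cdot\partial_\psi,\qquad \gamma(a)\gamma(b)+\gamma(b)\gamma(a)=(a,b).
$$
Let $\mathbb S$ be the half-spin representation consisting of the odd polynomials, and put $\Delta(\psi)=\psi^1\cdots\psi^5$. Let $u\mapsto u^t$ reverse the order of the factors in each monomial. The invariant pairing $\beta(\eps,u)$ is the coefficient of $\Delta$ in $\eps u^t$. It satisfies $\beta(\gamma(a)\eps,u)=\beta(\eps,\gamma(a)u)$.

Let $(k,k)=0$. A \emph{gluon} of momentum $k$ is a vector $e\in V$ with $(k,e)=0$. A \emph{gluino} is a spinor $u\in\mathbb S$ with $\gamma(k)u=0$. For $\eps\in\mathbb S$, the supersymmetry transformation $Q_\eps$ is defined by
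\begin{equation}\label{Q}
Q_\eps e=\gamma(k)\gamma(e)\eps,\qquad (Q_\eps u,a)=\beta(\gamma(a)\eps,u)\quad\text{for all }a\in V .
\end{equation}
It takes gluons to gluinos and gluinos to gluons.

By \emph{kinematic data} we mean loop momenta $p_1,\dots,p_g\in V$, null momenta $k_1,\dots,k_n$ with sum zero, and a gluon or gluino $v_i$ of momentum $k_i$ for each $i$. When a spinor $\eps$ is present we count it among the data.

\subsection{Total Derivatives}

Let $T$ be a small coordinate polydisc in the Teichm\"uller space of pointed curves $(C;z_1,\dots,z_n)$. Cut $C$ into a polygon along a canonical system of loops $A_I,B_I$ based at a point $o$. Draw disjoint slits from $o$ to the $z_i$, in such a way that the boundary of the polygon is homotopic to the product of the keyhole loops around the slits, taken in the order $1,\dots,n$. The \emph{Koba-Nielsen factor} is
$$
\E=\exp\Big(\pi i\sum_{I,J}(p_I,p_J)\Omega_{IJ}+2\pi i\sum_{I,j}(p_I,k_j)\int_o^{z_j}\w_I\Big)\prod_{j<l}E(z_l,z_j)^{(k_j,k_l)},
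$$
where the $\w_I$ are the normalized abelian differentials, $\Omega_{IJ}$ is the period matrix and $E$ is the prime form. The branch will be fixed in Section \ref{matter}.

\begin{defx}
A differential form on $T$, or on a manifold over $T$, which depends on the kinematic data is \emph{admissible} if it is $\E$ times a finite linear combination of fixed holomorphic forms with coefficients polynomial in the data. Two admissible top forms are \emph{equivalent}, written $\equiv$, if they differ by the differential of an admissible form.
\end{defx}

A projection $\pr$ of a supermanifold onto its reduced space gives a Berezin integral $\pr_*$, which takes sections of the Berezinian to top forms. Over Teichm\"uller space a punctured super Riemann surface has only the automorphisms $\theta\mapsto\pm\theta$, and these act trivially on the reduced base. We use orbifold charts and invariant projections. The forms that we get then live on the underlying ordinary manifolds.

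\section{The Chiral Integrand}\label{sec2}

Throughout this section $X\to S$ is a chart of supermoduli space over $T$, with a Ramond puncture for each gluino and an NS puncture for each gluon. We also allow a further Ramond puncture, labelled $0$, which has no slit and carries a gluino of momentum zero. The use of a splitting $V=W\oplus W^*$ to describe the matter fields comes from \cite[Appendix C]{Wmeas}.

\subsection{Abelian Integrals}

Choose $g$ \emph{auxiliary} NS punctures, without slits. They will be used for the matter fields only, and play no role in $\mu$. Let $P$ be the sum of the divisors of all punctures, including these. Order the punctures, with the auxiliary ones last, and choose superconformal coordinates at each of them.

An \emph{abelian integral} is an even multivalued function $\varphi$, taken modulo constants, such that $\delta\varphi$ is a global section of $\w(P)$ with zero residue at the punctures that have no slit. We allow arbitrary base changes, so the coefficients of $\varphi$ may contain odd parameters. On the slit polygon $\varphi$ is single valued, and at the $i$-th puncture it expands as
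\begin{equation}\label{expand}
\begin{aligned}
\varphi&=k_i(\varphi)\log z+x_i+\theta\psi_i+O(z)&&\text{(Ramond)},\\
\varphi&=k_i(\varphi)\log z+\theta\eta_i/z+x_i+\theta\psi_i+O(z)&&\text{(NS)}.
\end{aligned}
\end{equation}
We call the $\eta_i$ and $\psi_i$ the \emph{odd boundary values}. Their number is even, say $2m$. The periods of $\delta\varphi$ along $A_I$ and $B_I$ are denoted by $2\pi i\,p_I(\varphi)$ and $b_I(\varphi)$.

Let $\wt\subset\w(P)$ be the sheaf of sections with zero residues. The quotient $\wt/\w$ has one odd line at each puncture, with coordinate $\psi_i$ in the Ramond case and $\eta_i$ in the NS case.

\begin{lem}\label{Lambda}
We have $R^1\pi_*\wt=\oo_S$, and the $A$-periods give an exact sequence
$$
0\longrightarrow\Lambda\longrightarrow\pi_*\wt\longrightarrow\oo_S^g\longrightarrow0
$$
in which $\Lambda$ is a vector bundle of rank $0|m$. The abelian integrals with prescribed $A$-periods and prescribed residues of sum zero form a torsor under $\Lambda$.
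\end{lem}

\begin{proof}
Because of the auxiliary punctures, $J(-P)$ has negative degree. So $H^0(\oo(-P))=0$ on each fiber. By duality $R^1\pi_*\w(P)=0$, and $\pi_*\w(P)$ is a vector bundle with fibers $H^0(\Omega_C(P))\oplus\Pi H^1(J(-P))^*$. The odd dimension is $m$ by Riemann-Roch. An element of $H^0(\Omega_C(P))$ is uniquely specified by arbitrary $A$-periods and arbitrary residues of sum zero. Hence the corresponding map on $\pi_*\w(P)$ is onto, with kernel of rank $0|m$, and all the assertions follow.
\end{proof}

The lemma and the ordered coordinates on $\wt/\w$ give an identification
\begin{equation}\label{berlambda}
\Ber\Lambda=B(\wt)=\lambda .
\end{equation}

\subsection{The Matter Integral}\label{matter}

Let $\Lambda(p,k)$ be the space of $W$-valued abelian integrals with $p_I(\varphi)=p_I'$ and $k_i(\varphi)=k_i'$. It is an affine bundle over $S$ of rank $0|5m$. On it we have the function
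\begin{equation}\label{action}
\Ss(\varphi)=\sum_I\langle p_I'',b_I\rangle+\sum_j\langle k_j'',x_j\rangle+\pi i\sum_{j<l}\langle k_j'',k_l'\rangle .
\end{equation}
It does not depend on the additive constant in $\varphi$ or on the branches of $\log z$, because $\sum k_j''=0$ and $\langle k_j'',k_j'\rangle=0$. For the classical integral
$$
2\pi i\sum_I p_I'\int_o^z\w_I+\sum_j k_j'\log E(z,z_j),
$$
Lemma \ref{recip} shows that $e^{\Ss}$ is a branch of the Koba-Nielsen factor. From now on $\E$ denotes this branch.

To each puncture we attach a polynomial in its odd boundary values. For a gluino $u$ it is $u(\psi_i)$, and for an auxiliary puncture it is $\Delta(\eta_i)$. For a gluon $e$ it is
$$
v_e(\eta_i,\psi_i)=\big(\langle e'',\psi_i\rangle+e'\cdot\partial_{\eta_i}\big)\Delta(\eta_i).
$$
Let $v$ be the ordered product of these polynomials. The Berezin integral of a function on an odd affine space lies in the Berezinian of its space of translations. Thus by \eqref{berlambda} we may define
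\begin{equation}\label{Z}
Z(v)=\int_{\Lambda(p,k)}e^{\Ss}\,v\ \in\ \Ber(\Lambda\otimes W)=\lambda^5,\qquad
\F=\mu(Z(v))\ \in\ \Ber\M .
\end{equation}

\begin{prop}\label{welldef}
The section $\F$ does not depend on the coordinates or on the auxiliary punctures. Exchanging two Ramond punctures in the ordering leaves it unchanged, and exchanging two NS punctures changes its sign.
\end{prop}

\begin{proof}
Suppose we add one more auxiliary puncture. Its boundary value $\eta$ maps the enlarged affine space onto $\Pi W$, with zero fiber $\Lambda(p,k)$. Since $\Delta(\eta)$ is the delta function, $Z$ changes by a universal sign. A transposition of two punctures changes \eqref{berlambda}, and so its fifth power, by $-1$. It changes $v$ by $-1$ if both punctures are Ramond or both are auxiliary, and it fixes $v$ if both carry gluons. This proves the last assertion. It also shows that two disjoint sets of $g$ auxiliary punctures give the same $Z$, by comparison with their union. Any two sets can be compared with a third.

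We now go through the changes of coordinates listed in Lemma \ref{coords}. Adding a multiple of $k'$ to $x$ has no effect. At a Ramond puncture, $\theta\mapsto-\theta$ changes the sign of both $u$ and \eqref{berlambda}. The translation $\tth=\theta-\alpha$ does not affect \eqref{berlambda}, and for any spinor $u$ it gives
\begin{equation}\label{G0}
e^{\langle k'',\tilde x\rangle}u(\tilde\psi)=e^{\langle k'',x\rangle}\big(u+\alpha\,\gamma(k)u\big)(\psi).
\end{equation}
The last term vanishes for a gluino.

At an NS puncture the odd transformation changes $e^{\Ss}v_e$ by
$$
\alpha\,e^{\Ss}\big(\langle k'',\eta\rangle+k'\cdot\partial_\psi\big)v_e=\alpha\,e^{\Ss}\,(k,e)\,\Delta(\eta)=0 .
$$
The scaling multiplies $v_e$ by $c^{-4}$, and it multiplies the map $\Ber\Lambda\to\lambda$ by $c$. Hence $Z$ is multiplied by $c^{-4}c^5=c$, while $\mu$ is divided by $c$. The same computations with $\Delta(\eta)$ in place of $v_e$ leave $Z$ unchanged.
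\end{proof}

\begin{prop}\label{poly}
For any projection $\pr$, the quotient $\F/\pr^*\E$ is polynomial in the kinematic data. Its degree in the momenta is at most the odd dimension of $\M$.
\end{prop}

\begin{proof}
Let $\mathcal N\subset\oo_S$ be the ideal generated by the odd functions. Locally choose an origin $\varphi^\flat\in\Lambda(p,k)$ which is linear in $(p',k')$, and a basis of $\Lambda$. The difference $\Ss(\varphi^\flat)-\pr^*\log\E$ is quadratic in the momenta. Its coefficients are even and nilpotent, so they lie in $\mathcal N^2$. The difference $\Ss(\varphi)-\Ss(\varphi^\flat)$ and the odd boundary values of $\varphi^\flat$ are linear in the momenta, with coefficients in $\mathcal N$. Hence the terms of degree $j$ in $Z/\pr^*\E$ have coefficients in $\mathcal N^j$. The local expressions glue, since the expansion in a basis of the polynomial functions of the data is unique.
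\end{proof}

\subsection{Lorentz Invariance}

Formula \eqref{Z} uses the splitting of $V$, but its value is invariant under the whole Lorentz group.

\begin{prop}\label{lorentz}
The section $\F$ is unchanged when $\Spin(V)$ acts on the kinematic data.
\end{prop}

\begin{proof}
The odd boundary values of a scalar abelian integral form a point of $\Pi H$, where $H=\C^{2m}$ carries the nondegenerate symmetric form $q$ of Lemma \ref{recip}. Regard $Z$ as a linear functional on the space $\mathbb F$ of all polynomials on $\Pi(H\otimes W)$. The operators
$$
\Gamma_h(a)=\langle a'',q(h,\cdot)\rangle+\partial_{h\otimes a'},\qquad h\in H,\ a\in V,
$$
make $\mathbb F$ the spinor module of $H\otimes V$. So $\Spin(V)$ acts on $\mathbb F$, one puncture at a time. At a Ramond puncture these operators are the $\gamma(a)$. At an NS puncture $\Delta(\eta)$ spans the common kernel of the operators $\langle a'',\eta\rangle+a'\cdot\partial_\psi$, and it is invariant because $\Spin(V)$ has no characters. The polynomial $v_e$ has the form $\Gamma_h(e)\Delta(\eta)$. Thus $v$ depends equivariantly on the states.

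For a point $\chi$ of $\Lambda$, let $\Gamma_\chi(a)$ be the operator attached to its odd boundary values, and put $\ell(\chi)=\sum b_I(\chi)p_I+\sum x_i(\chi)k_i$. By Lemma \ref{recip}, $q(\chi,\varphi)=-\ell(\chi)'$ on $\Lambda(p,k)$. The derivative of $\Ss$ along $\chi\otimes a'$ is $\langle\ell(\chi)'',a'\rangle$. Integration by parts now gives
\begin{equation}\label{wick}
Z\big(\Gamma_\chi(a)v\big)=-(a,\ell(\chi))\,Z(v),\qquad v\in\mathbb F .
\end{equation}

On a fiber, the map $\Lambda\to\Pi H$ is injective because $H^0(J(-P))=0$. Its image is isotropic by Lemma \ref{recip}, and hence Lagrangian. Choose a complementary Lagrangian $H_0\subset H$, and let $v_0$ be the delta function of $\Pi(H_0\otimes W)$. It spans the common kernel of the $\Gamma_h(a)$ with $h\in H_0$, so it is invariant. It generates $\mathbb F$ under the $\Gamma_\chi(a)$ on the given fiber, and hence also nearby. So $Z$ is determined by \eqref{wick} and by $Z(v_0)$.

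The equations \eqref{wick} are covariant, and it remains to treat $Z(v_0)$. Up to a factor independent of the momenta it equals $e^{\Ss(\varphi_*)}$, where $\varphi_*$ is the unique point of $\Lambda(p,k)$ with odd boundary values in $\Pi(H_0\otimes W)$. Let $y_a$ run through $p_1,\dots,p_g,k_1,\dots,k_{n-1}$. Then $\varphi_*=\sum y_a'\varphi^a$ for scalar integrals $\varphi^a$ with $q(\varphi^a,\varphi^b)=0$. The matrix $\sigma(\varphi^a,\varphi^b)$ of Lemma \ref{recip} is therefore symmetric, and
$$
\Ss(\varphi_*)=\sum_{a,b}\sigma(\varphi^a,\varphi^b)\langle y_b'',y_a'\rangle=\frac12\sum_{a,b}\sigma(\varphi^a,\varphi^b)\,(y_a,y_b)
$$
is invariant.
\end{proof}

The equations \eqref{wick} are the conservation laws that characterize the correlators of ten free superfields in the operator formalism \cite{AG}. If there are no Ramond punctures and $H^0(J)=0$, we may omit the auxiliary punctures and take $H_0=\{\eta=0\}$. Then $e^{\Ss(\varphi_*)}$ is the Koba-Nielsen factor built from the super period matrix and the super prime form, and \eqref{wick} is Wick's rule. So in this case $Z$ is the chiral amplitude of E. D'Hoker and D. H. Phong \cite{DP1}.

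\subsection{The Sum over Spin Structures}

Suppose that the puncture $0$ is absent. Let $R\subset\{1,\dots,n\}$ be the set of gluinos and let $r=|R|$. If $r$ is even, supermoduli space has $2^{2g}$ components over $T$, one for each spin structure $J$. Order the Ramond punctures first, and then the NS punctures by their labels. Choose a projection on each component and put
$$
A(v_1,\dots,v_n)=\sum_J\pr_*\F_J(v_1,\dots,v_n).
$$
No signs are inserted by hand, as they are already contained in $\mu$. If $r$ is odd we put $A=0$.

\begin{thm}\label{thm1}
Let $n\geq1$ and $2g-2+n>0$.
\begin{enumerate}
\item The form $A$ is admissible, of degree at most $2g-2+n-r/2$ in the momenta. Its equivalence class does not depend on the projections.
\item The form $A$ is invariant under $\Spin(V)$.
\item If $2g+n\geq4$ and $v_i$ is the gluon $e=k_i$, then $A\equiv0$.
\end{enumerate}
\end{thm}

\begin{proof}
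The first two assertions follow from the three propositions above and Lemma \ref{proj}. For the third, use the coordinates $w|\tau$ of \eqref{forget}. Let $Z_0(w|\tau)$ be the integral \eqref{Z} with $\Delta(\eta_i)$ in place of $v_e$. We have seen that it does not depend on the coordinates at this puncture.

Move the puncture to $w+\alpha\tau\,|\,\tau+\alpha$, with $\alpha$ odd. The centered coordinates change by $\tz=z-\theta\alpha$ and $\tth=\theta-\alpha$. By \eqref{expand}, an abelian integral with $\tilde\eta=0$ at the new puncture is the same as one with $\eta=-\alpha k_i'$ at the old puncture, and then $\tilde x=x+\alpha\psi$. Since
$$
\big(1+\alpha\langle k_i'',\psi\rangle\big)\Delta(\eta+\alpha k_i')=\Delta(\eta)+\alpha\,v_{k_i}(\eta,\psi),
$$
we get $Z\doteq(\partial_\tau+\tau\partial_w)Z_0$. Use the projection given by $w$ and a projection of $\M'$. By \eqref{forget}, the integral of $\F$ over the odd variables is then the $w$-derivative of an admissible form.
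\end{proof}

\section{The Supersymmetry Ward Identity}\label{sec3}

\subsection{An Additional Ramond Puncture}

Now let the number $r$ of gluinos among $v_1,\dots,v_n$ be odd. Add the Ramond puncture $0$, with momentum zero and spinor $\eps\in\mathbb S$. Let $Y$ be the part of the resulting supermoduli space which lies over $T$, and let $\F\in\Ber Y$ be the section \eqref{Z}.

A point of $Y_{\red}$ consists of a point of $T$, a point $z_0\in C\setminus\{z_1,\dots,z_n\}$ and a square root of $\Omega_C(z_0+\sum_{j\in R}z_j)$. If we let $z_0$ run through all of $C$, we get an unramified cover $\overline Y$ of degree $2^{2g}$ of the universal curve over $T$. For each $i$, the locus $z_0=z_i$ consists of $2^{2g}$ sections of $\overline Y\to T$. If $i\notin R$, they correspond to the spin structures $J$ for the Ramond set $R\cup\{i\}$. If $i\in R$, twisting by $\oo(-z_i)$ matches them with the spin structures $J$ for $R\setminus\{i\}$. We label these sections by the pairs $(i,J)$.

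The manifold $Y_{\red}$ is Stein. The obstructions to a projection lie in the first cohomology of coherent sheaves \cite[Section 2]{DW}, so $Y$ has a projection. Let $\Res_{i,J}$ be the top form on $T$ obtained by integrating $\pr_*\F/2\pi i$ over small circles around the section $(i,J)$. The fibers of $\overline Y\to T$ are compact curves, and therefore
\begin{equation}\label{resthm}
\sum_{i=1}^n\sum_J\Res_{i,J}=0 .
\end{equation}

The factor $\E$ does not depend on $z_0$, so integration over the circles preserves admissibility. It also commutes with $d$, up to sign. By Lemma \ref{proj}, we may thus compute the equivalence class of each $\Res_{i,J}$ with any projection defined on a punctured neighborhood of that section.

\subsection{The Collision with a Neveu-Schwarz Puncture}

Let $v_i=e$ be a gluon and write $k=k_i$. Order the puncture $0$ last among the Ramond punctures, and $i$ first among the NS punctures.

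Let $X'\to S'$ be a chart of the moduli space with Ramond set $R\cup\{i\}$ and spin structure $J$. Objects attached to it will carry a prime. Choose superconformal coordinates $z|\theta$ at its $i$-th puncture. We relabel this Ramond puncture $0$, and place the NS puncture $i$ at $z|\theta=t|\tau$. Then $S'\times\{t|\tau\}$, with $t\neq0$ small, is a chart of $Y$ around the section $(i,J)$.

The functions
$$
\tz=z(1-\theta\tau),\qquad\tth=\theta-\tau
$$
are again superconformal coordinates at the puncture $0$, and $\log(\tz/t)\,|\,\tth$ are superconformal coordinates at the puncture $i$. We use these to compute $\F$. Formula \eqref{forget}, applied to the chart $\log z|\theta$, gives
\begin{equation}\label{muNS}
\mu\doteq\mu'\cdot[dt|d\tau]/t .
\end{equation}

In a disc containing both punctures, the points of $\Lambda(p,k)$ have the form
$$
\varphi=k'\log(\tz-t)+\frac{t\,\tth\,\eta}{\tz-t}+h(\tz)+\tth\,\rho(\tz)
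$$
with $h$ and $\rho$ holomorphic. Their boundary values are
$$
\psi_0=\rho(0)-\eta,\qquad\eta_i=\eta,\qquad\psi_i=\rho(t)-\eta/2,\qquad x_i=h(t)+k'\log t .
$$
The term $k'\log t$ does not contribute to $\Ss$.

For fixed $\eta$, finding $\delta\varphi$ is a Mittag-Leffler problem for the sheaf $\wt'$. On the boundary of the disc its data are holomorphic in $t$, including at $t=0$. By Lemma \ref{Lambda} the only obstruction is the sum of the residues, which is zero, and the $A$-periods can be prescribed. So the solutions form a torsor under $\Lambda'\otimes W$ which extends over $t=0$. There it equals $\Lambda'(p,k)$ for every $\eta$. Moreover, the coordinates $(\psi_0,\eta_i)$ and $(\rho(0),\eta)$ on $\wt/\w$ define the same identification \eqref{berlambda}.

It follows that $Z$ is holomorphic at $t=0$, where we may integrate over $\eta$ first. Put $\tilde\psi=\rho(0)$. Since $\Delta$ is odd and $\eta\Delta(\eta)=0$, integration by parts gives
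$$
\int d^5\eta\ v_e(\eta,\tilde\psi-\eta/2)\,\eps(\tilde\psi-\eta)
=-\int d^5\eta\ \Delta(\eta)\,\big(\gamma(e)\eps\big)(\tilde\psi).
$$
We return to the coordinates $z|\theta$ by \eqref{G0}. Displaying only the spinor at the $i$-th puncture of $X'$, we find
$$
Z|_{t=0}\doteq Z'\big(\gamma(e)\eps+\tau\,\gamma(k)\gamma(e)\eps\big).
$$
Combine this with \eqref{muNS}, and use the projection given by $t$ and a projection of $S'$. The pole at $t=0$ is simple, and the integral over $\tau$ picks out $\gamma(k)\gamma(e)\eps=Q_\eps e$. We have proved the following.

\begin{prop}\label{resNS}
For $i\notin R$, in the ordering above, there is a universal constant $\alpha_r$ such that
$$
\Res_{i,J}\equiv\alpha_r\,\pr_*\F_J(v_1,\dots,Q_\eps v_i,\dots,v_n).
$$
\end{prop}

\subsection{The Collision with a Ramond Puncture}

Let $v_i=u$ be a gluino and again write $k=k_i$. Order the punctures $0$ and $i$ last among the Ramond punctures. This time $X'\to S'$ is a chart of the moduli space with Ramond set $R\setminus\{i\}$ and spin structure $J$. We put $i$ first among its NS punctures, and choose superconformal coordinates $z|\zeta$ there.

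\subsubsection{The Family}

For small $t$, remove a disc around this puncture. Glue in a disc with coordinates $z|\theta$ and with the distribution \eqref{D}, where
$$
f=z(z-t),\qquad\zeta=\theta\,z\sqrt{1-t/z}\quad\text{on the gluing annulus}.
$$
The gluing is superconformal, since $Dz=\zeta D\zeta$. We get a family of supercurves $X\to S=S'\times\{t\}$ which is \emph{smooth}, including at $t=0$. For $t\neq0$ it has Ramond punctures $P_i=\{z=0\}$ and $P_0=\{z=t\}$, with superconformal coordinates
\begin{equation}\label{Rcoords}
z\,|\,\theta\sqrt{z-t}\qquad\text{and}\qquad z-t\,|\,\theta\sqrt z .
\end{equation}
Formulas \eqref{sheafA} and \eqref{mum} make sense on all of $S$.

Let $X_0$ be the restriction of $X$ to $t=0$, and mark its sheaves by the subscript $0$. It is the blow-up $\zeta=z\theta$ of $X'$ at the NS puncture (compare \cite[Section 3]{DW}), and $[dz|d\theta]=z[dz|d\zeta]$. Choose the section $\nu$ of Section \ref{mumford} on $X'$ so that near the puncture $\nu=c(z|\zeta)[dz|d\zeta]$ with $c$ a unit. On $X_0$ it acquires a simple pole along $z=0$, so we may use it on both curves.

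Let $M(a,b)$ be the module of series in the monomials $z^j$ with $j\geq a$ and $z^j\zeta$ with $j\geq b$. The sheaves of $X'$ and $X_0$ agree away from $z=0$, and at $z=0$ they are as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
&\oo&K&\A\\ \hline
X'&M(0,0)&\nu\,M(0,0)&\nu^{-2}M(1,1)\\
X_0&M(0,-1)&\nu\,M(1,0)&\nu^{-2}M(2,1)
\end{array}
\end{equation}
The three quotients have rank one. We give them the bases
\begin{equation}\label{bases}
\zeta/z\in\oo_0/\oo',\qquad[dz|d\zeta]\in K'/K_0,\qquad L=z\partial_z+\tfrac12\zeta\partial_\zeta\in\A'/\A_0 .
\end{equation}
The second of these identifies $\lambda|_{t=0}$ with $\lambda'$.

\subsubsection{The Kodaira-Spencer Map}

A vector field on $S'$ has local superconformal lifts to $X'$, and we may take the lift on the disc to kill $z$ and $\zeta$. These lifts also serve for $X$, with the same \v Cech cocycle. The field $t\partial_t$ lifts trivially outside the disc. Inside it lifts to $t\partial_t+z\partial_z-\frac12\theta\partial_\theta$, and the two lifts differ by $L$.

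So the Kodaira-Spencer map extends to a map from the vector fields on $S$ tangent to $t=0$ into $R^1\pi_*\A$. At $t=0$ we have the exact sequence
$$
0\longrightarrow\oo_{S'}\cdot L\longrightarrow R^1\pi_*\A_0\longrightarrow R^1\pi_*\A'\longrightarrow0,
$$
which shows that the extended map is an isomorphism for small $t$. Hence $S\setminus\{t=0\}$ is a chart of $Y$ around the section $(i,J)$, and $B(\A)=t^{-1}\Ber S$. Up to a universal sign, the residue map $t^{-1}\Ber S\to\Ber S'$ is the isomorphism $B(\A_0)\to B(\A')$ given by the basis $L$.

\subsubsection{The Super Mumford Isomorphism}

In \eqref{mum}, trivialize $\kappa_{P_i}$ and $\kappa_{P_0}$ by $[1|\theta]$ instead of by the coordinates \eqref{Rcoords}. This gives an isomorphism $\mu^\circ:\lambda^5\to t^{-1}\Ber S$ on all of $S$. The odd coordinates in \eqref{Rcoords} restrict to $\sqrt{-t}\,\theta$ and $\sqrt t\,\theta$, so
\begin{equation}\label{muR}
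\mu=-t^2\mu^\circ .
\end{equation}

\begin{lem}\label{compare}
We have $\Res_{t=0}\mu^\circ\doteq\mu'$.
\end{lem}

\begin{proof}
Use $\nu$ to regard all the sheaves that occur in the construction of \eqref{mum} as sheaves of meromorphic functions. Away from $z=0$ the constructions on $X_0$ and on $X'$ are identical. At $z=0$ each step passes from one module $M(a,b)$ to another. By \eqref{twist} we may use a power of $z$ as the generator in each step, and then the quotient is trivialized by a basis of monomials.

Therefore the two isomorphisms $B(\A)=B(\oo)^3B(K)^{-2}$, on $X_0$ and on $X'$, agree up to a universal sign when the two entries in each column of \eqref{table} are compared by means of the monomial bases $\zeta/z$, $\nu$ and $z\nu^{-2}$.

Put $c_0=c(0|0)$. In the quotients we have $[dz|d\zeta]=c_0^{-1}\nu$ and $L=c_0^2\,z\nu^{-2}$. So passing to the bases \eqref{bases} multiplies the comparison of $B(\A)$ by $c_0^2$, and that of $B(K)^{-2}$ by $c_0^2$ as well. The two factors cancel.

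Finally, the inclusions $\oo'\subset\oo_0$ and $\w_0\subset\w'$ are transposes of each other under Serre duality, since on both curves the trace is the sum of residues. The bases $\zeta/z$ and $[dz|d\zeta]$ of their cokernels are dual under the residue pairing. So the comparisons of $B(\oo)$ and of $B(K)^{-1}$ induce the same isomorphism $\lambda|_{t=0}=\lambda'$, up to a universal sign.
\end{proof}

\subsubsection{The Matter Integral}

In the new disc, the points of $\Lambda(p,k)$ have the form
$$
\varphi=k'\log z+h(z)+\theta\rho(z)
$$
with $h$ and $\rho$ holomorphic, and $x_i=h(0)$. This description makes sense at $t=0$ too. Put
$$
\eta=\rho(0),\qquad\psi=\big(\rho(t)-\rho(0)\big)/t .
$$
In the disc $\wt=\delta\oo$, and for all $t$ the quotient $\wt/\w$ is free with coordinates $\eta,\psi$. At $t=0$ we have $\theta\rho=\zeta\eta/z+\zeta\psi+O(z)$. Thus $\wt_0=\wt'$, and $\eta,\psi$ become the odd boundary values at the NS puncture of $X'$.

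By Lemma \ref{Lambda} for $X'$ and base change, $\Lambda$ and $\Lambda(p,k)$ extend over $t=0$, where they equal $\Lambda'$ and $\Lambda'(p,k)$. The coordinate $\psi$ is dual to $[dz|d\zeta]\in\w'/\w_0$. So the isomorphism $\Ber\Lambda=\lambda$ defined by $\eta,\psi$ restricts to \eqref{berlambda} for $X'$, up to a universal sign.

Write $t=s^2$. By \eqref{Rcoords}, the boundary values at the two Ramond punctures are
$$
\psi_0=\eta/s+s\psi,\qquad\psi_i=\eta/(s\sqrt{-1}).
$$
This substitution has constant determinant, so it changes \eqref{berlambda} by a universal factor. As $u$ is odd, $u(\eta/\sqrt{-1})=u^t(\eta)/\sqrt{-1}$. The two punctures therefore contribute, up to a constant, the polynomial $\eps(\eta/s+s\psi)\,u^t(\eta/s)$.

This polynomial is even and has degree at most five in $\eta$. So it contains only even powers of $s$, the lowest being $s^{-4}$. Let $[\ \cdot\ ]_j$ denote the part of degree $j$ in $\eta$. The coefficient of $s^{-4}$ is
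$$
\big[\eps(\eta)u^t(\eta)\big]_4+\sum_{a=1}^5\psi^a\big[(\partial_a\eps)(\eta)\,u^t(\eta)\big]_5 .
$$
It has the form $v_e(\eta,\psi)$ for a unique $e\in V$. Multiplying the first term by $\langle a'',\eta\rangle$ gives $\langle a'',e'\rangle=\beta(\gamma(a'')\eps,u)$. The second term gives $\langle e'',a'\rangle=\beta(\gamma(a')\eps,u)$. By \eqref{Q} this means $e=Q_\eps u$. Hence $t^2Z$ is holomorphic at $t=0$, and
$$
(t^2Z)|_{t=0}\doteq Z'(v_{Q_\eps u}).
$$

By \eqref{muR}, $\F=-\mu^\circ(t^2Z)$ has at most a simple pole, and Lemma \ref{compare} gives its residue. Using the projection given by $t$ and a projection of $S'$, we obtain the following.

\begin{prop}\label{resR}
For $i\in R$, in the orderings above, there is a universal constant $\alpha_r'$ such that
$$
\Res_{i,J}\equiv\alpha_r'\,\pr_*\F_J(v_1,\dots,Q_\eps v_i,\dots,v_n).
$$
\end{prop}

\subsection{The Sum of the Residues}

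Let $r_i$ and $n_i$ be the numbers of gluinos and of gluons among $v_1,\dots,v_{i-1}$. In each of the last two propositions we moved the label $i$ to the front of a list of NS punctures. By Proposition \ref{welldef} this costs the sign $(-1)^{n_i}$, while the order of the Ramond punctures is irrelevant. So \eqref{resthm} becomes
\begin{equation}\label{almost}
\alpha_r\sum_{i\notin R}(-1)^{n_i}A(\dots,Q_\eps v_i,\dots)+\alpha_r'\sum_{i\in R}(-1)^{n_i}A(\dots,Q_\eps v_i,\dots)\equiv0 .
\end{equation}

It remains to normalize the amplitudes with fermions. Put $C_0=1$, and $C_{r+1}=C_{r-1}\alpha_r/\alpha_r'$ for odd $r<n$. These nonzero numbers depend only on $g$, $n$ and $r$. For states whose set of gluinos $R$ has even cardinality, define
\begin{equation}\label{normal}
\mathbf A(v_1,\dots,v_n)=(-1)^{\sum_{j\in R}j}\,C_{|R|}\,A(v_1,\dots,v_n),
\end{equation}
and put $\mathbf A=0$ otherwise. Applying $Q_\eps$ to $v_i$ changes the sign in \eqref{normal} by $(-1)^i$, and $n_i+r_i=i-1$. Thus we may rewrite \eqref{almost} as our main result.

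\begin{thm}\label{thm2}
Let $g\geq0$ and $n\geq1$ with $2g-2+n>0$. Let $v_1,\dots,v_n$ be gluons and gluinos, and let $r_i$ be the number of gluinos among $v_1,\dots,v_{i-1}$. Then for every $\eps\in\mathbb S$ the chiral integrands \eqref{normal}, summed over all spin structures, satisfy
$$
\sum_{i=1}^n(-1)^{r_i}\,\mathbf A(v_1,\dots,Q_\eps v_i,\dots,v_n)\equiv0 .
$$
That is, the sum equals $d(\E\,\Xi)$ for a holomorphic form $\Xi$ on $T$ which is polynomial in the loop momenta, the external momenta, the states and $\eps$.
\end{thm}

We have proved this for an odd number of gluinos. For an even number every term is zero.

\subsection{Two Consequences}

The first consequence involves only NS punctures.

\begin{cor}
For gluons $e_1,\dots,e_n\in W^*$, any $a\in W^*$ and any $i$, we have
$$
(k_i,a)\,A(e_1,\dots,e_n)\equiv0 .
$$
\end{cor}

\begin{proof}
Take $\eps=\Delta(\psi)$, so that $Q_\eps e_j=0$ for all $j$. For a gluino $u$, the number $(Q_\eps u,b)=\beta(\Delta,\gamma(b)u)$ is the constant term of $\gamma(b)u$. So $Q_\eps u\in W^*$ is the linear part of $u$. For $u=\gamma(k_i)\big(\langle a,\psi\rangle\langle e_i,\psi\rangle\big)$ this is $(k_i,a)e_i$. Now apply Theorem \ref{thm2} with $u$ in the place of $e_i$.
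\end{proof}

Every isotropic subspace of dimension at most four can be moved into $W^*$ by $\Spin(V)$. In four dimensions, the polarizations for the helicities $(\pm,+,\dots,+)$ can be chosen to span such a subspace. So the corollary gives the vanishing theorems of M. Grisaru and H. Pendleton \cite{GP} for the RNS integrand, for every $g$ and $n$.

The second consequence is an identity with no total derivative. Put $\Ll=\Omega_C(z_1+\dots+z_n)$. Giving the momenta is the same as giving a differential $\varpi\in H^0(\Ll)\otimes V$ with $A$-periods $2\pi i\,p_I$ and residues $k_i$. The \emph{scattering equations} \cite{ACS} say that $(\varpi,\varpi)=0$. We call a solution $(C,z_1,\dots,z_n,\varpi)$ \emph{regular} if the map
$$
(\varpi,\cdot):H^0(\Ll)\otimes V\longrightarrow H^0(\Ll^2)
$$
is onto. For $n\geq3$ every pointed curve carries regular solutions, by Lemma \ref{exist}. Let $\mathbf A^{\mathrm{top}}$ be the part of $\mathbf A/\E$ of degree $2g-2+n-|R|/2$ in the momenta.

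\begin{cor}
At a regular solution of the scattering equations, the value of $\mathbf A^{\mathrm{top}}$ does not depend on the projections, and
$$
\sum_{i=1}^n(-1)^{r_i}\,\mathbf A^{\mathrm{top}}(v_1,\dots,Q_\eps v_i,\dots,v_n)=0 .
$$
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm1} and Lemma \ref{symbol}. The state $Q_\eps e$ has degree one in the momenta, and $Q_\eps u$ has degree zero. So every term in Theorem \ref{thm2} has degree at most $2g-2+n-(r-1)/2$, and the displayed sum is the part of this degree. Apply Lemma \ref{symbol} again.
\end{proof}

\appendix

\section{Some Local Computations}\label{appA}

\begin{lem}\label{coords}
A change of superconformal coordinates at a puncture acts on the coefficients in \eqref{expand} as a composition of transformations of the following kinds, where $c$ is an even unit and $\alpha$ is odd.
\begin{enumerate}
\item At either type of puncture, the addition to $x$ of a multiple of $k=k(\varphi)$.
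\item At a Ramond puncture, $\tilde\psi=-\psi$, which comes from $\tth=-\theta$; and $(\tilde x,\tilde\psi)=(x+\alpha\psi,\psi+\alpha k)$, which comes from $\tth=\theta-\alpha$.
\item At an NS puncture, $(\tilde\eta,\tilde\psi)=(\eta/c,c\psi)$, for which $\tth=\theta/c+O(z)$; and $(\tilde x,\tilde\eta,\tilde\psi)=(x+\alpha\eta,\eta,\psi+\alpha k)$, for which $\tth=\theta+O(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
At a Ramond puncture write $\log z=\log\tz+h_0+\tth h_1+O(\tz)$ and $\theta=c\tth+\alpha+O(\tz)$. The change is superconformal if $\tilde D\log z=\theta\tilde D\theta$. At $\tz=0$ this reads $\tth+h_1=c^2\tth+c\alpha$. So $c=\pm1$ and $h_1=c\alpha$, and it remains to substitute in \eqref{expand}.

At an NS puncture, every change is composed of changes of the two forms
$$
z=h(\tz),\quad\theta=\tth\sqrt{h'(\tz)}\qquad\text{and}\qquad z=\tz+\tth\rho(\tz),\quad\theta=\tth+\rho+\tfrac12\tth\rho\rho',
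$$
with $h$ even, $\rho$ odd and $h(0)=\rho(0)=0$ \cite{CR}. In the first case, with $c=\sqrt{h'(0)}$, we have $\theta=c\tth+O(\tz)$ and $\theta/z=\tth/(c\tz)+O(\tz)$. In the second case, with $\alpha=\rho'(0)$, we have
$$
\log z=\log\tz+\tth\alpha+O(\tz),\qquad\theta/z=\tth/\tz+\alpha+O(\tz),\qquad\theta=\tth+O(\tz).
$$
Again we substitute in \eqref{expand}.
\end{proof}

The next lemma extends the super Riemann bilinear relations of \cite{Wper} to integrals with poles.

\begin{lem}\label{recip}
For scalar abelian integrals $\varphi$ and $\chi$ put
\begin{align*}
\sigma(\varphi,\chi)&=\sum_Ib_I(\varphi)p_I(\chi)+\sum_jx_j(\varphi)k_j(\chi)+\pi i\sum_{j<l}k_l(\varphi)k_j(\chi),\\
q(\varphi,\chi)&=\sum_{j\ \mathrm{Ramond}}\psi_j(\varphi)\psi_j(\chi)+\sum_{j\ \mathrm{NS}}\big(\eta_j(\varphi)\psi_j(\chi)+\psi_j(\varphi)\eta_j(\chi)\big).
\end{align*}
Then $\sigma(\varphi,\chi)-\sigma(\chi,\varphi)+q(\varphi,\chi)=0$.
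\end{lem}

\begin{proof}
We integrate $\varphi\,\delta\chi/2\pi i$ over the boundary of the polygon in two ways. Across paired sides $\varphi$ jumps by its periods, which are functions on $S$. As in the classical case, the integral is therefore
$$
\sum_I\big(p_I(\varphi)b_I(\chi)-b_I(\varphi)p_I(\chi)\big).
$$

Now deform the boundary into the keyholes and into small loops around the punctures without slits. Near a puncture we may run the contour in $\theta=0$. The integrand is then $(\varphi_0\,\partial_z\chi_0+\varphi_1\chi_1/f)\,dz/2\pi i$. The residues of the second summand add up to $q(\varphi,\chi)$.

Consider the first summand on the $l$-th keyhole, and let its circle start at $z=z_*$. Up to terms which vanish as $z_*\to0$, the circle contributes
$$
k_l(\chi)\big(k_l(\varphi)\log z_*+x_l(\varphi)\big)+\pi i\,k_l(\varphi)k_l(\chi),
$$
and the two sides of the slit contribute
$$
-k_l(\varphi)\Big(k_l(\chi)\log z_*+x_l(\chi)-\chi(o)-2\pi i\sum_{j<l}k_j(\chi)\Big).
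$$
Since the residues have sum zero, the total over all $l$ is
$$
\sum_l\big(x_l(\varphi)k_l(\chi)-k_l(\varphi)x_l(\chi)\big)+\pi i\sum_{j<l}\big(k_l(\varphi)k_j(\chi)-k_j(\varphi)k_l(\chi)\big).
$$
Comparing the two computations gives the result.
\end{proof}

It is well known that a change of projection alters a Berezin integral by an exact form \cite{Rot}. We need to keep track of the primitive.

\begin{lem}\label{proj}
Let $\pr_0$ and $\pr_1$ be projections of a supermanifold whose reduced space is a coordinate domain mapping to $T$. Let $\F$ be a section of its Berezinian such that $\F/\pr_0^*\E$ is polynomial in the kinematic data. Then $\pr_{0*}\F\equiv\pr_{1*}\F$.
\end{lem}

\begin{proof}
Let $y^a$ be the coordinates and put $\xi^a=\pr_1^*y^a-\pr_0^*y^a$. Define projections $\pr_s$ by $\pr_s^*y^a=\pr_0^*y^a+s\xi^a$. An infinitesimal change of the even coordinates by $\xi$, with the odd coordinates fixed, changes the coefficient of $\F$ by $-\sum\partial_a(\xi^a\F)$. Hence
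$$
\pr_{1*}\F-\pr_{0*}\F=-\sum_a\partial_a\int_0^1\pr_{s*}(\xi^a\F)\,ds .
$$
The ratio $\pr_0^*\E/\pr_s^*\E$ is the exponential of a quadratic polynomial in the momenta with nilpotent coefficients. So it is polynomial in the momenta and in $s$, and the integrals on the right are admissible.
\end{proof}

\section{Two Lemmas on the Scattering Equations}\label{appB}

For fixed momenta every holomorphic top form on $T$ is exact. Here we show that equivalence is nevertheless a restrictive relation. Let $y^a$ be coordinates on $T$, with volume form $dy$.

\begin{lem}\label{symbol}
Suppose that $h\,\E\,dy\equiv0$, where $h$ has degree at most $d$ in the momenta. Then the part of $h$ of degree $d$ vanishes at every regular solution of the scattering equations, for all states.
\end{lem}

\begin{proof}
Put $w_a=\partial_a\log\E$ and $\nabla_a=\partial_a+w_a$. The $w_a$ are homogeneous of degree two in the momenta, and the $\nabla_a$ commute. Since the $k_i$ are null, $(\varpi,\varpi)$ lies in the cotangent space $H^0(\Omega_C^2(\sum z_i))$ of $T$. By Rauch's variational formulas \cite{Fay}, the form $\sum w_a\,dy^a$ is a nonzero constant multiple of it. At a regular solution the map $\varpi\mapsto(\varpi,\varpi)$ is a submersion. Hence the cone of allowed momenta is smooth there, and the $w_a$ vanish and have independent differentials on it.

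Regularity also forces every $k_i$ to be nonzero. So near the solution the gluons and the gluinos form vector bundles over the projectivized cone, and we may extend the given states to local sections of degree zero. We now work with finite sums of germs which are homogeneous in the momenta.

By hypothesis $h=\sum\nabla_a\Xi^a$. Let $j$ be the highest degree occurring in the $\Xi^a$, and let $\Xi^a_j$ be the parts of that degree. If $j>d-2$, then $\sum w_a\Xi_j^a=0$. The Koszul complex of the $w_a$ is exact, so $\Xi_j^a=\sum_bw_b\Theta^{ab}$ with $\Theta$ skew and of degree $j-2$. Replacing $\Xi^a$ by $\Xi^a-\sum_b\nabla_b\Theta^{ab}$ lowers $j$ and does not change $h$. After finitely many steps $j\leq d-2$. The part of $h$ of degree $d$ then lies in the ideal generated by the $w_a$.
\end{proof}

\begin{lem}\label{exist}
If $n\geq3$, every pointed curve carries a regular solution of the scattering equations. In particular, $h\,\E\,dy\not\equiv0$ for every nonzero holomorphic function $h$ on $T$.
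\end{lem}

\begin{proof}
A general line bundle $\mathcal M$ of degree $g+1$ is a nonspecial pencil without base points. The bundle $\Ll\otimes\mathcal M^{-1}$ is general of degree $g+n-3\geq g$. So it is nonspecial and has a nonzero section, with divisor $G$. Let $s_1,s_2$ be a basis of $H^0(\mathcal M)\subset H^0(\Ll)$, and let $s_3\in H^0(\Ll)$ have no zero on $G$.

Since $H^1(\Ll\otimes\mathcal M^{-1})=0$, the base point free pencil trick gives
$$
s_1H^0(\Ll)+s_2H^0(\Ll)=H^0(\Ll^2(-G)).
$$
Since $H^1(\mathcal M)=0$, the space $s_3H^0(\Ll)$ maps onto $\Ll^2|_G$. As $W$ is isotropic, $\varpi=(s_1,s_2,s_3,0,0)\in H^0(\Ll)\otimes W$ is a regular solution. The last assertion follows from Lemma \ref{symbol} with $d=0$.
\end{proof}

\end{document}
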